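\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\per}{\operatorname{per}}
\newcommand{\SP}{\#\mathsf{P}}

\begin{document}

\title{Graphs with purely imaginary permanental roots and the problem of
Borowiecki and J\'o\'zwiak}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\it {\bf Abstract:} In 1983, Borowiecki and J\'o\'zwiak asked for a
characterization of the graphs whose permanental polynomial has only purely
imaginary roots. We show that recognizing these graphs is as hard as computing
the permanent, even among connected planar graphs. Hence they have no good
characterization unless the polynomial hierarchy collapses. Up to pendant
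vertices, on the other hand, the problem has a complete answer. For every graph,
we determine whether all, some or none of the graphs obtained from it by adding
pendant vertices have purely imaginary permanental roots.}

\section{Introduction}
\label{sec:intro}

Borowiecki and J\'o\'zwiak in \cite{BJ} posed the problem of characterizing the
graphs whose permanental polynomial has all its roots on the imaginary axis. We
call such graphs {\it imaginary}. Sufficient conditions and families of examples
are known, but the problem has remained open (see Singh and Wankhede \cite{SW}).
Our main result answers it in the negative, in the sense of computational
complexity.

\begin{theorem}
\label{thm:main}
Deciding whether a graph is imaginary is equivalent, under polynomial time Turing
reductions, to computing the permanent of a $0/1$ matrix. The problem remains
$\SP$-hard for connected planar bipartite graphs.
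\end{theorem}

All graphs are finite and simple, and $[p]=\{1,\ldots,p\}$. If $G$ has adjacency
matrix $A$, its permanental polynomial is $\pi(G,x)=\per(xI-A)$. We refer to
Merris, Rebman and Watkins \cite{MRW} for its basic properties. An {\it even
theta} is a graph consisting of two vertices joined by three internally disjoint
paths of even length. Even thetas are also called even subdivisions of $K_{2,3}$.

It is well known that imaginary graphs are bipartite. Indeed, if $G$ is imaginary
and has $n$ vertices, then $\pi(G,-x)=(-1)^n\pi(G,x)$, whereas a cycle of odd
length $\ell$ makes the coefficient of $x^{n-\ell}$ nonzero. Borowiecki \cite{B}
showed that bipartite graphs with no cycle of length divisible by $4$ are
imaginary. Yan and Zhang \cite{YZ} extended this by using Pfaffian orientations.

\begin{theorem}[Yan and Zhang]
\label{thm:YZ}
A bipartite graph that has no even theta as a subgraph is imaginary.
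\end{theorem}

Zhang and Li \cite{ZL} proved that the graphs of Theorem \ref{thm:YZ} are planar
and can be recognized in linear time. They also proved that these are the only
bipartite graphs for which $\pi(G,x)$ is the characteristic polynomial of a skew
adjacency matrix of $G$. The work closest to ours is that of Singh and Wankhede
\cite{SW}. By coalescing rooted graphs, they built imaginary graphs that do
contain even thetas, and they asked which bipartite graphs containing an even
theta are imaginary \cite[Problem 1.2]{SW}. Theorem \ref{thm:main} shows that this
is $\SP$-hard to decide.

A {\it leaf extension} of a graph $H$ is obtained by attaching any number of new
pendant vertices, possibly none, to each vertex of $H$. Our second result solves
the problem up to this operation.

\begin{theorem}
\label{thm:leaves}
Let $H$ be a graph on $n$ vertices.
\begin{enumerate}
\item Some leaf extension of $H$ is imaginary if and only if $H$ is bipartite. In
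that case $32n^5$ new vertices suffice.
\item Every leaf extension of $H$ is imaginary if and only if $H$ is bipartite and
has no even theta as a subgraph.
\end{enumerate}
\end{theorem}

Here is the idea behind Theorem \ref{thm:main}. View $\pi(G,x)$, up to a power of
$x$, as a polynomial in $s=x^2$. Attaching very different numbers of leaves to
different vertices pulls its roots apart, and this forces them to be real. We
leave exactly two roots close together and couple them weakly through a copy of
$K_{2,3}$. They leave the real line only when they almost coincide. An oracle for
imaginary graphs can therefore detect an exponentially small difference between
two rational numbers, one of which is hard to compute. The strategy of recovering
a ratio of partition functions from a decision oracle and exponentially accurate
gadgets is due to Goldberg and Jerrum \cite{GJ}; see also Bez\'akov\'a, Galanis,
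Goldberg and \v{S}tefankovi\v{c} \cite{BGGS}. For independence polynomials, Brown,
Dilcher and Nowakowski \cite{BDN} forced real roots by attaching large cliques.

Section \ref{sec:leaf} treats leaf extensions and the separation of roots.
Section \ref{sec:networks} introduces the graphs used in our reduction. Theorem
\ref{thm:main} is proved in Section \ref{sec:main}, and the proof of Theorem
\ref{thm:leaves} is completed in Section \ref{sec:theta}.

\section{Leaf extensions}
\label{sec:leaf}

A {\it Sachs subgraph} of $G$ is a subgraph $S$, possibly empty, each of whose
components is a single edge or a cycle. Let $c(S)$ be its number of cycles. For
complex vertex weights $w=(w_v)$, define
\begin{equation}
\label{eq:Z}
Z(G;w)=\per(\operatorname{diag}(w)+A)=\sum_S 2^{c(S)}\prod_{v\notin S}w_v ,
\end{equation}
where $S$ runs over the Sachs subgraphs. If $G$ is bipartite, every $S$ covers
equally many vertices on the two sides. In particular, $\pi(G,x)=Z(G;x,\ldots,x)$.

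Write $H[N]$ for the leaf extension of $H$ with $N_v$ new leaves at each vertex $v$.

\begin{lemma}
\label{lem:leaf}
Let $H$ be bipartite with sides $X$ and $Y$. Put $w_v(s)=s+N_v$ for $v\in X$ and
$w_v(s)=1+N_v/s$ for $v\in Y$. Then $H[N]$ is imaginary if and only if the
function $s\mapsto Z(H;w(s))$ has no non-real zero.
\end{lemma}

\begin{proof}
A Sachs subgraph of $H[N]$ consists of a Sachs subgraph $S$ of $H$ and at most one
new edge at each vertex of $H$ outside $S$. Hence, for $x\neq0$,
\[
\pi(H[N],x)=x^{\sum_v N_v}\,Z\bigl(H;(x+N_v/x)_v\bigr).
\]
Multiplying the weights on $X$ by $x$ and dividing the weights on $Y$ by $x$
multiplies every term of \eqref{eq:Z} by $x^{|X|-|Y|}$. So $\pi(H[N],x)$ is a
power of $x$ times $Z(H;w(x^2))$. As $Z(H;w(s))>0$ for $s>0$, the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:sep}
Let $F(d)=\sum_{I\subseteq[p]}c_I\prod_{i\notin I}d_i$, where the $c_I$ are real,
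$c_\emptyset=1$ and $|c_I|\le D^{|I|}$ for some $D\ge1$. Let $W\ge 8pD$.
\begin{enumerate}
\item If $|d_i|\ge W$ for all $i$, then
\[
\left|\frac{F(d)}{d_1\cdots d_p}-1\right|\le\Bigl(1+\frac DW\Bigr)^p-1
\le\frac{2pD}{W}\le\frac14 .
\]
\item Let $b_1,\ldots,b_p$ be real numbers, any two of which are equal or differ
by at least $4W$. Put $f(s)=F(s+b_1,\ldots,s+b_p)$. The number of zeros of $f$ in
the disc $|s+b_i|<W$ equals the number of $j$ with $b_j=b_i$, and $f$ has no zero
outside these discs. If $b_i$ is not repeated, the zero in its disc is real.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from the triangle inequality and from $e^t-1\le2t$ for $0\le t\le1$.
On the circle $|s+b_i|=W$ we have $|s+b_j|\ge W$ for all $j$. By part 1 and
Rouch\'e's theorem, $f$ and $\prod_j(s+b_j)$ have equally many zeros inside this
circle. This accounts for all $p$ zeros of $f$. Each disc is symmetric about the
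real axis and $f$ is real, so a zero that is alone in its disc is real.
\end{proof}

\begin{corollary}
\label{cor:some}
Every bipartite graph $H$ on $n$ vertices has an imaginary leaf extension with at
most $32n^5$ new vertices.
\end{corollary}

\begin{proof}
Let the sides be $X=[p]$ and $Y$, and let $B$ be the biadjacency matrix. With
weights $d_i$ on $X$ and $1$ on $Y$, the polynomial $Z$ has the form in Lemma
\ref{lem:sep}, with
\[
0\le c_I=\sum_{|J|=|I|}(\per B[I|J])^2
\le\Bigl(\sum_{|J|=|I|}\per B[I|J]\Bigr)^2\le n^{2|I|}.
\]
Take $D=n^2$ and $W=8n^3$. Attach $32n^3i$ leaves to $i\in X$ and none to $Y$.
Lemmas \ref{lem:sep} and \ref{lem:leaf} show that the result is imaginary.
\end{proof}

\section{Networks}
\label{sec:networks}

Our reduction uses leaf extensions of bipartite graphs in which every vertex of
one side has degree $2$. We describe these by the following data.

\begin{definition}
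A network is a graph $\Gamma$ with a positive integer multiplicity $q_e$ on each
edge $e$ and an integer level $b_i$ at each vertex $i$. The degree of $i$ is
$\deg i=\sum_{e\ni i}q_e$. The bipartite graph $\Gamma^q$ is obtained by replacing
each edge $e=\{i,j\}$ by $q_e$ new vertices, each adjacent to $i$ and $j$.
\end{definition}

Give a Sachs subgraph $S$ of $\Gamma$ the weight $\omega(S)$, which is the product
of $q_e(q_e-2)$ over its single edges $e$ and of $2\prod_{e\in C}q_e$ over its
cycles $C$. Define
\begin{equation}
\label{eq:F}
F_\Gamma(d)=\sum_S\omega(S)\prod_{i\notin S}d_i
\qquad\mbox{and}\qquad
f_\Gamma(s)=F_\Gamma\bigl((s+b_i)_i\bigr).
\end{equation}

In the next proof, we orient vertices towards their neighbours and relate the
bidirected edges to matchings. This way of counting is due to Chan and Lam
\cite{CL}. For the version in which only some vertices are oriented, see Nagar and
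Sivasubramanian \cite[Section 3]{NS}, who follow Chan, Lam and Yeo.

\begin{lemma}
\label{lem:network}
Give each vertex $i$ of $\Gamma$ the weight $w_i$, and each new vertex of
$\Gamma^q$ the weight $1$. Then $Z(\Gamma^q;w)=F_\Gamma\bigl((w_i+\deg i)_i\bigr)$.
\end{lemma}

\begin{proof}
A cycle of $\Gamma^q$ is either a $4$-cycle lying over one edge $e$, or it lies
over a cycle $C$ of $\Gamma$. Counting the factor $2$ in \eqref{eq:Z}, the cycles
over $e$ have total weight $q_e(q_e-1)$, and those over $C$ have total weight
$2\prod_{e\in C}q_e$.

Fix the cycles of a Sachs subgraph of $\Gamma^q$, and let $U$ be the set of
vertices of $\Gamma$ that they miss. No neighbour in $\Gamma^q$ of a vertex of $U$
lies on these cycles, since new vertices have degree $2$. Thus each $i\in U$ is
either uncovered, with weight $w_i$, or is oriented towards one of its $\deg i$
neighbours. The only restriction is that no new vertex receives two arrows.

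Apply inclusion--exclusion to this restriction. A set of new vertices can all
receive two arrows only if they lie over distinct edges forming a matching $M$ of
$\Gamma[U]$. The total weight of the allowed choices is therefore
\[
\sum_M\ \prod_{e\in M}(-q_e)\prod_{i\in U\setminus V(M)}(w_i+\deg i).
\]
Now sum over the cycles. A single edge $e$ of $\Gamma$ arises either from a
$4$-cycle or from $M$, so its weight is $q_e(q_e-1)-q_e=q_e(q_e-2)$.
\end{proof}

Let $\mu=\max_i(\deg i-b_i)$. Define $G(\Gamma)$ to be the leaf extension of
$\Gamma^q$ with $\mu+b_i-\deg i$ leaves at each vertex $i$ of $\Gamma$ and none
elsewhere. It is bipartite, and it is connected and planar whenever $\Gamma$ is.
By Lemma \ref{lem:network}, the function in Lemma \ref{lem:leaf} is
$f_\Gamma(s+\mu)$. This gives the following.

\begin{corollary}
\label{cor:network}
The graph $G(\Gamma)$ is imaginary if and only if all zeros of $f_\Gamma$ are real.
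\end{corollary}

\begin{example}
\label{ex:K23}
Let $\Gamma$ be one edge of multiplicity $3$, so that $\Gamma^q=K_{2,3}$. Then
$f_\Gamma(s)=(s+b_1)(s+b_2)+3$. Thus $G(\Gamma)$ fails to be imaginary exactly
when $|b_1-b_2|\le3$.
\end{example}

\subsection{Ratios and paths}

For a vertex $u$ of $\Gamma$, the network $\Gamma-u$ keeps the remaining levels
and multiplicities. Define $R_{\Gamma,u}$ by
\begin{equation}
\label{eq:R}
\frac{f_\Gamma(s)}{f_{\Gamma-u}(s)}=s+b_u+R_{\Gamma,u}(s).
\end{equation}
By \eqref{eq:F}, the function $R_{\Gamma,u}$ does not depend on $b_u$, nor on the
components of $\Gamma$ that do not contain $u$.

\begin{lemma}
\label{lem:small}
Suppose that $\Gamma$ has at most $Q$ vertices and that all degrees are at most
$Q$. Then Lemma \ref{lem:sep} applies to $F_\Gamma$ with $D=Q$. If
$|s+b_i|\ge W\ge8Q^2$ for all $i\neq u$, then $f_{\Gamma-u}(s)\ne0$ and
$|R_{\Gamma,u}(s)|\le 3Q^3/W$.
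\end{lemma}

\begin{proof}
The coefficient $c_I$ is the sum of $\omega(S)$ over the Sachs subgraphs with
vertex set $I$. Since $|q_e(q_e-2)|\le q_e^2$, the number $|c_I|$ is at most the
permanent of the matrix of multiplicities on $I$. This is at most the product of
its row sums, so $|c_I|\le Q^{|I|}$. With $d_i=s+b_i$, we have
\[
R_{\Gamma,u}(s)=
\frac{\sum_{I\not\ni u}c_{I\cup\{u\}}\prod_{i\in I}d_i^{-1}}
{\sum_{I\not\ni u}c_I\prod_{i\in I}d_i^{-1}} .
\]
As $c_{\{u\}}=0$, the estimates of Lemma \ref{lem:sep} bound the modulus of the
numerator by $2Q^3/W$. The denominator has modulus at least $3/4$.
\end{proof}

Suppose that $\Gamma$ consists of disjoint networks $\Gamma_1\ni u$ and
$\Gamma_2\ni v$ joined by an edge $\{u,v\}$ of multiplicity $q$. This edge lies on
no cycle, so
\begin{equation}
\label{eq:bridge}
f_\Gamma=f_{\Gamma_1}f_{\Gamma_2}+q(q-2)f_{\Gamma_1-u}f_{\Gamma_2-v}.
\end{equation}
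Unless stated otherwise, all edges that we add have multiplicity $1$. For a path,
$F_\Gamma$ is then the continuant $K_j=K(d_1,\ldots,d_j)$, given by $K_{-1}=0$,
$K_0=1$ and $K_j=d_jK_{j-1}-K_{j-2}$. It is unchanged by reversal and satisfies the
classical identity
\begin{equation}
\label{eq:cont}
K(d_1,\ldots,d_{j-1})K(d_2,\ldots,d_j)-K(d_1,\ldots,d_j)K(d_2,\ldots,d_{j-1})=1,
\end{equation}
where the last factor is $0$ if $j=1$. If all $|d_i|\ge2$, induction gives
\begin{equation}
\label{eq:growth}
|K_j/K_{j-1}|\ge|d_j|-1 .
\end{equation}
If moreover all $d_i$ are positive, then $0<K_j/K_{j-1}\le d_j$.

To {\it hang} a path with levels $a_1,\ldots,a_j$ at $u$ means to join its first
vertex to $u$. By \eqref{eq:bridge}, this adds $-K(a_2,\ldots,a_j)/K(a_1,\ldots,a_j)$
to $R_{\Gamma,u}(0)$. We call this number the {\it contribution} of the path.
Negating all the levels negates the contribution. By \eqref{eq:cont}, the two paths
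with levels $(-a_1,\ldots,-a_j)$ and $(a_1,\ldots,a_j,h)$ together contribute
\begin{equation}
\label{eq:pair}
-\frac{1}{K_j^2\,(h-K_{j-1}/K_j)},\qquad\mbox{where } K_i=K(a_1,\ldots,a_i).
\end{equation}
This also holds for $j=0$, when the first path is empty.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

Our reduction is from the following problem \cite{J}.

\begin{theorem}[Jerrum]
\label{thm:jerrum}
Computing the total number of matchings, of all sizes, in a planar graph is
$\SP$-hard.
\end{theorem}

Throughout this section, $n$ is a positive integer and
\[
Q=2000n^2,\qquad L=Q^4 .
\]
Polynomial time means time polynomial in $n$. Call a network {\it separated} if
the level $0$ occurs once or twice and, apart from this possible repetition, any
two levels differ by at least $L$. We first show that paths can supply any small
contribution with exponential accuracy.

\begin{lemma}
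\label{lem:tune}
Let $1\le k\le3n$, and let $u$ be a vertex of a separated network with at most
$Q-110k^2$ vertices. Let $\rho$ be a rational number of polynomial bit length with
$|\rho|\le L^{-2}$. In polynomial time, we can hang at most $20k$ paths at $u$,
with at most $110k^2$ vertices in all, so that their total contribution is within
$L^{-5k}$ of $\rho$. The new levels have modulus at most $L^5$, and the network
stays separated.
\end{lemma}

\begin{proof}
If $|\rho|\le L^{-5k}$, we stop. Otherwise we perform the following round.

Choose integers $a_1,a_2,\ldots$ in $[L,5QL]$ one at a time, so that $a_i$ and
$-a_i$ are at distance at least $L$ from all existing levels and from all earlier
$\pm a_{i'}$. This is possible because at most $Q$ numbers have to be avoided, and
each excludes fewer than $4L$ candidates. Put $K_i=K(a_1,\ldots,a_i)$, so that
$L-1\le K_i/K_{i-1}\le5QL$. Stop at the first index $j+1$ with
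$K_{j+1}^2>1/(L^2|\rho|)$, and discard $a_{j+1}$. The number $T=-1/(\rho K_j^2)$
satisfies
\[
L^2\le|T|\le25Q^2L^4\le L^5/2 .
\]
Choose an integer $h$ with $|h-T|\le2QL$ that is at distance at least $L$ from all
existing levels and from $\pm a_1,\ldots,\pm a_j$. This is possible since fewer
than $2QL$ integers are excluded. Hang the two paths of \eqref{eq:pair} at $u$.

We have $h-K_{j-1}/K_j=T(1+\eta)$ with $|\eta|\le(2QL+1)/L^2\le3Q/L$. By
\eqref{eq:pair}, the two paths contribute $\rho/(1+\eta)$. This differs from $\rho$
by at most $4Q|\rho|/L\le|\rho|L^{-1/2}$. Replace $\rho$ by $\rho-\rho/(1+\eta)$
and repeat.

The process stops after at most $10k-4$ rounds. In each round,
$L^j\le K_j^2\le L^{5k}$, so $j\le5k$ and at most $11k$ vertices are added. This
proves the bounds in the statement, and also the bound $Q$ on the numbers to be
avoided. All the numbers that occur have polynomial bit length.
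\end{proof}

For the next two lemmas, let $\Gamma_0$ be a connected planar network with at most
$n$ vertices and all degrees at most $n^2$. Assume that one vertex $u$ has level
$0$, and that the other levels lie in $[L^3,L^4]$ and differ pairwise by at least
$L$. Put $R=R_{\Gamma_0,u}(0)$. By Lemma \ref{lem:small},
\begin{equation}
\label{eq:Rsmall}
|R|\le3Q^3/L^3\le L^{-2}/4 .
\end{equation}
For $0\le k\le3n$, let $\varepsilon_k=1/K(L^3,2L^3,\ldots,kL^3)$. Then
$\varepsilon_0=1$, and for $k\ge1$,
\begin{equation}
\label{eq:eps}
L^3/2\le\varepsilon_{k-1}/\varepsilon_k\le L^4/4,
\qquad\mbox{so that}\qquad L^{-5k}\le\varepsilon_k/4 .
\end{equation}
The following lemma is an exponentially accurate form of Example \ref{ex:K23}.

\begin{lemma}
\label{lem:detect}
Let $1\le k\le 3n$, and let $\tau$ be a rational number of polynomial bit length
with $|\tau|\le L^{-2}/2$. In polynomial time, we can construct a connected planar
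bipartite graph $G$ with the following properties.
\begin{enumerate}
\item If $|R-\tau|\le\varepsilon_k/4$, then $G$ is not imaginary.
\item If $|R-\tau|\ge21\varepsilon_k$, then $G$ is imaginary.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varepsilon=\varepsilon_k$. Add to $\Gamma_0$ a path $z_1,\ldots,z_k,v$, where
$z_i$ has level $-iL^3$ and $v$ has level $0$. Join $u$ to $z_1$ by an edge of
multiplicity $3$. Let $P(s)=K(s-L^3,\ldots,s-kL^3)$, so that $|P(0)|=1/\varepsilon$.
Let $P_1$, $P_2$ and $P_{12}$ be the continuants obtained by omitting the first
entry, the last entry and both, with $P_{12}=0$ if $k=1$. By \eqref{eq:growth},
\begin{equation}
\label{eq:Pratio}
|P_1(s)/P(s)|\le2L^{-3}\quad\mbox{and}\quad|P_2(s)/P(s)|\le2L^{-3}
\qquad\mbox{for } |s|\le L/2 .
\end{equation}

Apply Lemma \ref{lem:tune} at $u$ with $\rho=-\tau-3P_1(0)/P(0)$, and then at $v$
with $\rho=P_2(0)/P(0)$. This is allowed, as $n+k+1+220k^2\le Q$. Call the
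resulting network $\Gamma$ and let $G=G(\Gamma)$. The network is connected, planar
and separated. It has at most $Q$ vertices, its degrees are at most
$n^2+3+20k\le Q$, and its levels have modulus at most $L^5$. So $G$ has polynomial
size. The construction does not use the value of $R$.

Apply Lemma \ref{lem:sep} with $W=L/4$. Exactly two zeros of $f_\Gamma$ lie in the
disc $|s|<L/4$, and all the others are real. These two zeros are both real or both
non-real. By Corollary \ref{cor:network}, $G$ is imaginary if and only if
$f_\Gamma$ has a zero in the interval $(-L/4,L/4)$.

Let $\Gamma_1\ni u$ and $\Gamma_2\ni v$ be the components of
$\Gamma-\{z_1,\ldots,z_k\}$. By \eqref{eq:bridge},
\[
f_\Gamma=f_{\Gamma_1}\bigl(Pf_{\Gamma_2}-P_2f_{\Gamma_2-v}\bigr)
+3f_{\Gamma_1-u}\bigl(P_1f_{\Gamma_2}-P_{12}f_{\Gamma_2-v}\bigr).
\]
Divide by $Pf_{\Gamma_1-u}f_{\Gamma_2-v}$, which has no zero with $|s|\le L/2$.
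Since $P_1P_2-PP_{12}=1$ by \eqref{eq:cont}, the quotient is
\[
g(s)=\alpha(s)\beta(s)+\frac{3}{P(s)^2},
\]
where
\[
\alpha(s)=s+R_{\Gamma_1,u}(s)+\frac{3P_1(s)}{P(s)}
\qquad\mbox{and}\qquad
\beta(s)=s+R_{\Gamma_2,v}(s)-\frac{P_2(s)}{P(s)} .
\]

We need three estimates. First, our choices of $\rho$ and \eqref{eq:eps} give
\[
|\alpha(0)-(R-\tau)|\le\varepsilon/4\qquad\mbox{and}\qquad|\beta(0)|\le\varepsilon/4 .
\]
Second, Lemma \ref{lem:small} and \eqref{eq:Pratio} give $|\alpha(s)-s|\le1$ and
$|\beta(s)-s|\le1$ for complex $|s|\le L/2$. By Cauchy's estimate, $\alpha'$ and
$\beta'$ lie in $[0.9,1.1]$ on the interval $(-L/4,L/4)$. Third, for $|s|\le1$, the
product $\prod_{i\le k}|1-s/(iL^3)|$ lies in $[0.9,1.1]$. Part 1 of Lemma
\ref{lem:sep} then gives $1/2\le|P(s)/P(0)|\le2$. Hence
\[
3\varepsilon^2/4\le3/P(s)^2\le12\varepsilon^2\qquad\mbox{for } -1\le s\le1 .
\]

Suppose that $|R-\tau|\le\varepsilon/4$. Then $|\alpha(0)|$ and $|\beta(0)|$ are at
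most $\varepsilon/2$. Let $s\in(-L/4,L/4)$. If $|s|\ge\varepsilon$, then $\alpha(s)$
and $\beta(s)$ both have the sign of $s$, so $g(s)>0$. If $|s|<\varepsilon$, then
$|\alpha(s)-\beta(s)|\le1.2\varepsilon$, and
\[
g(s)\ge-\tfrac14(\alpha(s)-\beta(s))^2+\tfrac34\varepsilon^2>0 .
\]
Thus $G$ is not imaginary.

Suppose that $|R-\tau|\ge21\varepsilon$. Then $20\varepsilon\le|\alpha(0)|\le1$. At
$s_0=-\alpha(0)/2$, the mean value theorem gives $\alpha(s_0)/\alpha(0)\ge0.45$ and
$\beta(s_0)/\alpha(0)\le-0.4$. Therefore
\[
g(s_0)\le-0.18\,\alpha(0)^2+12\varepsilon^2\le-60\varepsilon^2<0 .
\]
Since $\alpha(2)\ge1$ and $\beta(2)\ge1$, we have $g(2)>0$. So $g$ vanishes between
$s_0$ and $2$, and $G$ is imaginary.
\end{proof}

\begin{lemma}
\label{lem:search}
Given an oracle that decides whether a connected planar bipartite graph is
imaginary, we can compute $R$ exactly in polynomial time.
\end{lemma}

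\begin{proof}
For $k=0,1,\ldots,3n$, we find a number $\tau_k$ with $|R-\tau_k|<21\varepsilon_k$.
Take $\tau_0=0$. Given $\tau_{k-1}$, list the integer multiples $\tau$ of
$\varepsilon_k/2$ that satisfy $|\tau|\le L^{-2}/2$ and
$|\tau-\tau_{k-1}|\le22\varepsilon_{k-1}$. By \eqref{eq:eps}, there are at most
$22L^4+1$ of them. Query the graph of Lemma \ref{lem:detect} for each one.

By \eqref{eq:Rsmall}, the list contains a number within $\varepsilon_k/4$ of $R$.
So at least one of the queried graphs is not imaginary. Let $\tau_k$ be any listed
number whose graph is not imaginary. Then $|R-\tau_k|<21\varepsilon_k$ by part 2 of
Lemma \ref{lem:detect}.

At the end, $|R-\tau_{3n}|<21(2/L^3)^{3n}<L^{-8n}/2$. The denominator of $R$ divides
the integer $f_{\Gamma_0-u}(0)$, whose modulus is at most $L^{4n}$ by Lemma
\ref{lem:sep}. Distinct fractions with denominators at most $L^{4n}$ differ by at
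least $L^{-8n}$, so $R$ is the only such fraction this close to $\tau_{3n}$. By
Legendre's criterion, it is a convergent of the continued fraction of $\tau_{3n}$.
Hence it can be found in polynomial time.
\end{proof}

It remains to turn these ratios into a count of matchings.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma$ be a planar graph on $[n]$. Give every edge the multiplicity $q$ and
give vertex $i$ the level $b_i=y+it$. By \eqref{eq:F}, $f_\Gamma(0)$ is a polynomial
$\Psi(q,y,t)$ of degree at most $n$ in each variable.

Take integers $1\le q\le n+1$, $0\le y\le n$ and $L^3\le t\le L^3+n$. The degrees
are then at most $n^2$, and the levels lie in $[L^3,L^4]$ and differ pairwise by at
least $L$. Let $\Gamma^{(i)}$ be the network induced on $[i]$. By \eqref{eq:R},
\[
\Psi(q,y,t)=\prod_{i=1}^n\bigl(b_i+R_{\Gamma^{(i)},i}(0)\bigr).
\]
To find the $i$-th factor, apply Lemma \ref{lem:search} to the component of $i$ in
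$\Gamma^{(i)}$, with the level of $i$ reset to $0$. Thus the oracle gives the values
of $\Psi$ on a grid of side $n+1$, and interpolation gives $\Psi$.

Consider the coefficient of $q^jy^{n-2j}$ in $\Psi(q,y,0)$. Only Sachs subgraphs on
$2j$ vertices contribute to it. The weight of such a subgraph is divisible by
$q^{j+1}$ if it has a cycle, and equals $q^j(q-2)^j$ otherwise. So the coefficient
is $(-2)^j$ times the number of matchings of size $j$ in $\Gamma$. By Theorem
\ref{thm:jerrum}, our decision problem is $\SP$-hard for connected planar bipartite
graphs.

Conversely, let $G$ be any graph on $n$ vertices. We may assume that it is
bipartite. The numbers $\per(mI+A)=(-1)^n\pi(G,-m)$, for $0\le m\le n$, are values of
a function in $\SP$, and they determine $\pi(G,x)$. Sturm's algorithm then decides
in polynomial time whether the real polynomial $\mathrm{i}^{-n}\pi(G,\mathrm{i}x)$,
where $\mathrm{i}=\sqrt{-1}$, has only real roots. The permanent of a $0/1$ matrix is
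$\SP$-complete by Valiant \cite{V}, and this finishes the proof.
\end{proof}

\begin{corollary}
\label{cor:PH}
If the set of imaginary graphs lies in the polynomial hierarchy, then the hierarchy
collapses. This applies in particular if the set lies in $\mathsf{NP}$ or in
$\mathsf{coNP}$. The same holds for the set of connected planar imaginary graphs.
\end{corollary}

\begin{proof}
Toda \cite{T} proved that $\mathsf{PH}\subseteq\mathsf{P}^{\SP}$. If the set lies in
$\Sigma_j^{\mathsf p}$, then Theorem \ref{thm:main} gives
$\mathsf{P}^{\SP}\subseteq\Sigma_{j+1}^{\mathsf p}$.
\end{proof}

\begin{remark}
Corollary \ref{cor:PH} is the precise sense in which the problem of Borowiecki and
J\'o\'zwiak has a negative answer. Unless the hierarchy collapses, it excludes every
criterion that consists of a fixed number of quantifiers over subgraphs, minors,
orientations or other objects of polynomial size, followed by a polynomial time
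test. The hypothesis of Theorem \ref{thm:YZ} is a criterion of this kind.
\end{remark}

\section{Even thetas and leaf extensions}
\label{sec:theta}

In this section, we show that an even theta can always be made to produce a root
off the imaginary axis. Attaching many leaves to a vertex has the effect of
deleting it, but we have no way of deleting an edge. We therefore begin by finding
a suitable induced subgraph.

\begin{lemma}
\label{lem:induced}
Let $H$ be a bipartite graph containing an even theta. Then $H$ has an induced
subgraph $J$ whose vertices are those of a chordless cycle $C$ and of a disjoint
chordless path $P=p_1\cdots p_{2r-1}$, and for which one of the following holds.
\begin{enumerate}
\item We have $r=1$, and $p_1$ has at least two neighbours on $C$.
\item We have $r\ge2$, and there are exactly two edges between $P$ and $C$. They
join $p_1$ and $p_{2r-1}$ to distinct vertices of $C$.
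\end{enumerate}
\end{lemma}

\begin{proof}
Choose an even theta $\Theta$ with the fewest vertices. Let it consist of paths
$P_1,P_2,P_3$ from $u$ to $v$. If $\Theta$ is induced, take $C=P_1\cup P_2$ and let
$P$ be the interior of $P_3$. So assume that $\Theta$ has a chord.

A chord with both ends on one $P_i$ would shorten that path and keep its length
even. Hence every chord joins interior vertices $a$ and $b$ of different paths. Say
that $a\in P_1$ is on the same side as $u$, and that $b\in P_2$. There are three
internally disjoint paths from $a$ to $u$: along $P_1$, through $b$ and along $P_2$,
and through $v$ and along $P_3$. They form an even theta that omits the vertices of
$P_2$ strictly between $b$ and $v$. By minimality, there are no such vertices.
Exchanging $u$ and $v$, we conclude that $P_2=ubv$. Also, $P_1$ has length at least
$4$. Call $b$ the hub of the chord.

Suppose that chords $ab$ and $a'b'$ have distinct hubs $b$ and $b'$. Then two of the
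paths have length $2$, and $a,a'$ both lie on the third path $P_1$. We can join $b$
to $b'$ through $u$, through $v$, and through the segment of $P_1$ from $a$ to $a'$.
This even theta omits the neighbour of $u$ on $P_1$, a contradiction. So all chords
have the same hub $b$, and we take $C=\Theta-b$ and $P=b$.
\end{proof}

Let $X$ be the side of $H$ that contains $p_1$, and let $Y$ be the other side. For a
variable $\delta$ and a positive integer $T$, weight the vertices of $J$ as follows.
The vertex $p_1$ has weight $\delta-T$, and the other vertices of $J$ in $X$ have
weight $\delta$. The vertices in $Y$ have weight $1$ on $C$ and weight $0$ on $P$.
Let $z_T(\delta)$ be the resulting value of $Z(J;w)$.

\begin{lemma}
\label{lem:double}
If $T$ is large enough, then $z_T$ has a non-real zero.
\end{lemma}

\begin{proof}
Let $C$ have length $2m$, and write $\delta=2\cos\theta-2$. Let $A_d$ be the value
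of $Z$ on a path in $C$ with $d$ vertices in $X$ and $d-1$ vertices in $Y$. With
$A_0=0$, we have $A_1=\delta$ and $A_{d+1}=(\delta+2)A_d-A_{d-1}$. The matchings of
$C$ contribute to $Z(C)$ the trace of the $m$-th power of
\[
\begin{pmatrix}\delta&1\\1&0\end{pmatrix}\begin{pmatrix}1&1\\1&0\end{pmatrix},
\]
a matrix with trace $\delta+2$ and determinant $1$. The cycle itself contributes
$2$. Hence
\[
A_d=\delta\,\frac{\sin d\theta}{\sin\theta}
\qquad\mbox{and}\qquad Z(C)=2+2\cos m\theta .
\]
Every vertex of $P$ in $Y$ has weight $0$ and so must be covered. It follows that
$Z(P)=r\delta-T$, and that deleting one end of $P$ leaves the value $1$. When
$r\ge2$, deleting both ends leaves the value $0$.

Let $U\subseteq Y$ be the set of vertices of $C$ with a neighbour on $P$, so that
$|U|\ge2$. A Sachs subgraph of $J$ uses at most two edges between $P$ and $C$. If it
uses one, that edge is a component. If it uses two and has nonzero weight, they lie
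on a cycle formed by $P$ and an arc of $C$. Therefore
\[
z_T(\delta)=(r\delta-T)Z(C)+|U|A_m
+2\sum_{\{y,y'\}\subseteq U}\bigl(A_{d(y,y')}+A_{m-d(y,y')}\bigr),
\]
where the sum is over pairs of distinct vertices and $2d(y,y')$ is their distance
on $C$.

Write this as $z_T(\delta)=E(\delta)-T\,Z(C)$, where the polynomial $E$ does not
depend on $T$. Let $\delta_0=2\cos(\pi/m)-2<0$. At $\delta_0$, we have $A_m=0$ and
$A_d<0$ for $0<d<m$. Moreover $Z(C)=\kappa(\delta-\delta_0)^2+O((\delta-\delta_0)^3)$
with $\kappa>0$. Thus $E(\delta_0)<0$, and
\[
z_T\bigl(\delta_0+\zeta/\sqrt T\bigr)\longrightarrow E(\delta_0)-\kappa\zeta^2
\qquad(T\to\infty)
\]
locally uniformly in $\zeta$. The limit has non-real zeros, so Hurwitz's theorem
gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leaves}]
Imaginary graphs are bipartite, so part 1 follows from Corollary \ref{cor:some}.
Adding leaves creates neither an odd cycle nor an even theta. Thus the ``if''
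direction of part 2 follows from Theorem \ref{thm:YZ}.

It remains to treat a bipartite graph $H$ that contains an even theta. Take $J$ from
Lemma \ref{lem:induced} and fix $T$ as in Lemma \ref{lem:double}. For an integer
$M\ge T$, attach leaves according to the table below. The last row gives the weights
of Lemma \ref{lem:leaf} at $s=\delta-M$, or their limits as $M\to\infty$.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
v & p_1 & (X\cap J)-p_1 & Y\cap C & Y\cap P & H-J\\ \hline
N_v & M-T & M & 0 & M & M^2\\ \hline
w_v & \delta-T & \delta & 1 & \to0 & \to\infty\\ \hline
\end{array}
\]
The limits are locally uniform in $\delta$. Divide \eqref{eq:Z} by
$\prod_{v\notin J}w_v$. Every term whose Sachs subgraph covers a vertex outside $J$
then tends to $0$. Since $J$ is induced, we obtain
\[
\frac{Z(H;w(\delta-M))}{\prod_{v\notin J}w_v(\delta-M)}\longrightarrow z_T(\delta)
\]
locally uniformly. By Lemma \ref{lem:double} and Hurwitz's theorem, $Z(H;w(s))$ has
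a non-real zero when $M$ is large. By Lemma \ref{lem:leaf}, the graph $H[N]$ is not
imaginary.
\end{proof}

Theorem \ref{thm:leaves} has the following immediate consequence, which needs no
assumption from complexity theory.

\begin{corollary}
The subgraphs of imaginary graphs are exactly the bipartite graphs, and so are their
induced subgraphs. The graphs of Theorem \ref{thm:YZ} form the largest class of
imaginary graphs that is closed under adding a pendant vertex.
\end{corollary}

\end{document}
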